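\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{{\rm i}}

\begin{document}

\title{A Fock space proof of the strong Szeg\H{o} theorem on a Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Johansson's strong Szeg\H{o} theorem for Gram determinants on a Jordan curve. After normalization, the determinant of size $n$ is exactly a matrix element, between two fixed Gaussian vectors in Fock space, of an orthogonal projection $\Pi_n$. These projections converge strongly to the identity, so the limit is a Gaussian integral. The argument does not use the classical strong Szeg\H{o} theorem and needs no smoothness. It applies to every Weil-Petersson quasicircle and every complex symbol with logarithm in $H^{1/2}$, which is the range conjectured by Johansson.
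\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Definitions and results}
Given a rectifiable Jordan curve $\gamma\subset\C$ and a complex-valued Borel function $g$ on $\gamma$ with $e^g$ integrable, consider
\begin{equation}\label{Dn}
D_n[e^g]=\det\left(\int_\gamma\zeta^j\bar\zeta^ke^{g(\zeta)}\,|d\zeta|\right)_{0\le j,k<n}.
\end{equation}
Andr\'eief's identity rewrites this as
\begin{equation}\label{Andreief}
D_n[e^g]=\frac1{n!}\int_{\gamma^n}\prod_{\mu\neq\nu}|\zeta_\mu-\zeta_\nu|\prod_\mu e^{g(\zeta_\mu)}\,|d\zeta_\mu|,
\end{equation}
so $D_n[1]$ is the partition function of $n$ charges confined to $\gamma$ at inverse temperature $2$. On the unit circle $\T$ we have a Toeplitz determinant, whose growth is described by the strong Szeg\H{o} limit theorem. Johansson \cite{Jo2} found the corresponding formula for curves of class $C^{5+\alpha}$. Our aim is to give a simple proof of it. We keep his notation.

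Let $\capa(\gamma)$ be the logarithmic capacity of $\gamma$, and let $\capa(\gamma)\phi$, where $\phi(z)=z+O(1)$ at infinity, be the conformal map from $|z|>1$ onto the exterior of $\gamma$. By Carath\'eodory's theorem it extends continuously and injectively to $|z|\ge1$. The \emph{Grunsky coefficients} $a_{k\ell}=a_{\ell k}$ are defined by
\begin{equation}\label{Grunsky}
\log\frac{\phi(\zeta)-\phi(z)}{\zeta-z}=-\sum_{k,\ell\ge1}a_{k\ell}\zeta^{-k}z^{-\ell},\qquad |\zeta|,|z|>1,
\end{equation}
where the quotient means $\phi'(z)$ if $\zeta=z$. From them we form the \emph{Grunsky operator} $B$ on $\ell^2=\ell^2(\{1,2,\dots\};\C)$ and its real form $K$ on $\ell^2\oplus\ell^2$,
\begin{equation}\label{BK}
B=(\sqrt{k\ell}\,a_{k\ell})_{k,\ell\ge1},\qquad K=\begin{pmatrix}\re B&\im B\\ \im B&-\re B\end{pmatrix},
\end{equation}
with real and imaginary parts taken entrywise. The strengthened Grunsky inequality \cite[Sec.~9.4]{Po} states that $\|B\|<1$ whenever $\gamma$ is a quasicircle. A quasicircle for which $B$ is Hilbert-Schmidt is a \emph{Weil-Petersson quasicircle}. These two properties of $B$ are all that we use.

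We assume that $g$, pulled back to the circle, is integrable, with Fourier series
\begin{equation}\label{Fourier}
g\big(\capa(\gamma)\phi(e^{\I\theta})\big)\sim\frac{a_0}2+\sum_{k\ge1}(a_k\cos k\theta+b_k\sin k\theta),\qquad a_k,b_k\in\C.
\end{equation}
(In \cite{Jo2} the factor $\capa(\gamma)$ in the argument of $g$ is left implicit.) Put
\begin{equation*}
\mathbf g=\frac12\begin{pmatrix}(\sqrt k\,a_k)_{k\ge1}\\(\sqrt k\,b_k)_{k\ge1}\end{pmatrix}.
\end{equation*}
A superscript $t$ denotes the transpose, without complex conjugation.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a Weil-Petersson quasicircle and suppose that
\begin{equation}\label{gcond}
\sum_{k\ge1}k(|a_k|^2+|b_k|^2)<\infty.
\end{equation}
Then $\gamma$ is rectifiable, $e^g$ is integrable with respect to arc length, and, as $n\to\infty$,
\begin{equation}\label{main}
D_n[e^g]=\frac{(2\pi)^n\capa(\gamma)^{n^2}}{\sqrt{\det(I-B^*B)}}\exp\left(na_0/2+\mathbf g^t(I+K)^{-1}\mathbf g+o(1)\right).
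\end{equation}
\end{theorem}

The main theorem of \cite{Jo2} asserts \eqref{main} under the same condition \eqref{gcond}, for curves of class $C^{5+\alpha}$, and with $\det(I+K)$ in place of $\det(I-B^*B)$. It is contained in Theorem \ref{thm:main} because of the following routine fact, which we verify in Section \ref{sec:smooth}.

\begin{proposition}\label{prop:smooth}
A Jordan curve of class $C^{5+\alpha}$, $\alpha>0$, is a Weil-Petersson quasicircle. For such a curve $K$ is trace class and $\det(I+K)=\det(I-B^*B)$.
\end{proposition}

\subsection{Discussion}
The asymptotics of the ratio $D_n[e^g]/D_n[1]$ for smooth data go back to \cite{Jo1}. The proof of the full formula in \cite{Jo2} moves the integral \eqref{Andreief} to the circle, where it becomes the expectation of the exponential of a quadratic form in the traces of powers of a Haar unitary matrix. The form is truncated and linearized by Gaussian integrals. An upper bound is then drawn from the classical strong Szeg\H{o} theorem, and a lower bound from a change of variables and Jensen's inequality. A normal families argument in an auxiliary parameter completes the proof. The later papers \cite{CJ} and \cite{JW} treat all temperatures, and in the second case external potentials, under stronger smoothness assumptions on both $\gamma$ and $g$.

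For $g=0$, \cite[Theorem 1.3]{Jo2} shows that the normalized partition functions, defined there through level curves, stay bounded exactly when $\gamma$ is a Weil-Petersson quasicircle. It is conjectured in \cite[Sec.~1.3]{Jo2} that this is also the right condition for general $g$, and Theorem \ref{thm:main} confirms the conjecture. The quantity $-\log\det(I-B^*B)$ is a multiple of the Loewner energy of $\gamma$, see \cite{TT}, \cite{Wa}.

We take from \cite{Jo2} the passage to the circle by means of \eqref{Grunsky}, and the matrix $K$. Our point of departure is that the resulting integrand is a holomorphic function of the power sums multiplied by the conjugate of another one. These two functions, $F_u$ and $F_v$, do not depend on $n$ and lie in Bargmann's Fock space \cite{Ba}. We obtain the exact formula
\begin{equation}\label{exact}
\frac{D_n[e^g]}{(2\pi)^n\capa(\gamma)^{n^2}e^{na_0/2}}=\langle\Pi_nF_u,F_v\rangle,
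\end{equation}
in which the orthogonal projections $\Pi_n$ depend on neither $\gamma$ nor $g$ and tend strongly to the identity. Thus no estimates in $n$ are needed, and complex $g$ is no harder than real $g$.

The closest precedent for this argument is the proof of the strong Szeg\H{o} theorem on the circle by Bump and Diaconis \cite{BD}, which uses symmetric functions and builds on \cite{DS}. See also Gessel's identity \cite{Ge} and, in the physics literature, \cite{HH}. That is the case $B=0$, where $F_u$ is the exponential of a linear form. Both of our lemmas are classical in substance. Lemma \ref{lem:proj} is a version of the boson-fermion correspondence: in the language of \cite[Sec.~I.4]{Ma}, $\Pi_n$ projects onto the span of the Schur functions with at most $n$ rows. Lemma \ref{lem:gauss} is the formula for the inner product of two Gaussian vectors, see \cite{Be}, \cite{Se}. We prove both directly, without Schur functions or characters. What is new here is their use on a general curve, through \eqref{exact}. A related fermionic expression for the Loewner energy was recently obtained by Martino and Wang \cite{MW} from conformal welding.

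\section{Proof of the main theorem}\label{sec:main}
We first introduce the two Hilbert spaces that are involved. Inner products are linear in the first argument.

Let $q=(q_1,q_2,\dots)$ run over the sequences of non-negative integers with finitely many non-zero terms, and write $w^q=\prod_kw_k^{q_k}$ and $q!=\prod_kq_k!$. The \emph{Fock space} $\F$ is the Hilbert space of series
\begin{equation*}
F(w)=\sum_qc_qw^q,\qquad \|F\|^2=\sum_qq!\,|c_q|^2<\infty.
\end{equation*}
For $w\in\ell^2$ we have $\sum_q|w^q|^2/q!=\exp(\|w\|^2)$. By the Cauchy-Schwarz inequality the series therefore converges absolutely at every $w\in\ell^2$, and
\begin{equation}\label{repr}
F(w)=\langle F,e_w\rangle,\qquad\text{where}\quad e_w(w')=\exp\Big(\sum_kw_k'\bar w_k\Big).
\end{equation}
Let $P_m$ be the projection of $\ell^2$ onto the first $m$ coordinates, whose range we identify with $\C^m$. With $dA$ denoting Lebesgue measure, put
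\begin{equation*}
I_m(F,G)=\frac1{\pi^m}\int_{\C^m}F(w)\overline{G(w)}\,e^{-\|w\|^2}\,dA(w).
\end{equation*}
If $F$ is an entire function on $\C^m$ with Taylor coefficients $c_q$, integration in polar coordinates gives
\begin{equation}\label{polar}
I_m(F,F)=\sum_{q:\ q_k=0\text{ for }k>m}q!\,|c_q|^2.
\end{equation}
Letting $m\to\infty$ and polarizing, we get
\begin{equation}\label{limIm}
\langle F,G\rangle=\lim_{m\to\infty}I_m(F,G),\qquad F,G\in\F.
\end{equation}

Let $\D$ be the open unit disc, and let $H_n$ be the Hardy space of holomorphic functions on $\D^n$ with square summable Taylor coefficients. Point evaluations are continuous on $H_n$. By Parseval's formula, if $f\in H_n$ then $f(re^{\I\theta_1},\dots,re^{\I\theta_n})$ converges in $L^2(d\theta)$ as $r\uparrow1$. In terms of these boundary values we normalize the inner product by
\begin{equation*}
\langle f,h\rangle_n=\frac1{(2\pi)^nn!}\int_{[-\pi,\pi]^n}f\,\bar h\,d\theta.
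\end{equation*}

To connect the two spaces, define for $x\in\D^n$
\begin{equation*}
p(x)=\Big(\frac1{\sqrt k}\sum_{\mu=1}^nx_\mu^k\Big)_{k\ge1}\in\ell^2,\qquad \Delta(x)=\prod_{\mu<\nu}(x_\mu-x_\nu),
\end{equation*}
and for $F\in\F$
\begin{equation}\label{Rn}
R_nF(x)=\Delta(x)F(p(x)).
\end{equation}
The next lemma accounts for all the dependence on $n$. Its proof is in Section \ref{sec:proj}.

\begin{lemma}\label{lem:proj}
The map $R_n$ sends $\F$ into $H_n$. There are orthogonal projections $\Pi_n$ on $\F$, converging strongly to the identity, such that
\begin{equation*}
\langle R_nF,R_nG\rangle_n=\langle\Pi_nF,G\rangle,\qquad F,G\in\F.
\end{equation*}
\end{lemma}

We apply it to the Gaussian functions
\begin{equation}\label{Fu}
F_u(w)=\exp\Big(-\frac12w^tBw+u^tw\Big),\qquad u,w\in\ell^2.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $B=B^t$ be Hilbert-Schmidt with $\|B\|<1$, and let $K$ be as in \eqref{BK}. Then $I+K$ is invertible, $F_u\in\F$ for every $u\in\ell^2$, and
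\begin{equation}\label{gauss}
\langle F_u,F_v\rangle=\frac{\exp\big(\mathbf h^t(I+K)^{-1}\mathbf h\big)}{\sqrt{\det(I-B^*B)}},\qquad \mathbf h=\frac12\begin{pmatrix}u+\bar v\\-\I(u-\bar v)\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Since $B^*=\bar B$, multiplying out gives
\begin{equation*}
K=J^*\begin{pmatrix}0&B^*\\B&0\end{pmatrix}J,\qquad J=\frac1{\sqrt2}\begin{pmatrix}I&-\I I\\I&\I I\end{pmatrix},
\end{equation*}
and $J$ is unitary. Hence $\|K\|=\|B\|<1$. Let $K_m$ be built in the same way from $B_m=P_mBP_m$. Then $K_m$ is real and symmetric with $\|K_m\|\le\|B\|$, so $I+K_m$ is positive definite, and taking a Schur complement gives
\begin{equation}\label{detm}
\det(I+K_m)=\det(I-B_m^*B_m).
\end{equation}
Write $w\in\C^m$ as $w=\xi-\I\eta$ with $\xi,\eta\in\R^m$, and let $s=\binom\xi\eta$ and $\mathbf h_m=(P_m\oplus P_m)\mathbf h$. Then
\begin{equation*}
\re(w^tBw)=s^tK_ms,\qquad u^tw+\overline{v^tw}=2\mathbf h_m^ts,
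\end{equation*}
and consequently
\begin{equation*}
I_m(F_u,F_v)=\frac1{\pi^m}\int_{\R^{2m}}e^{-s^t(I+K_m)s+2\mathbf h_m^ts}\,ds=\frac{\exp\big(\mathbf h_m^t(I+K_m)^{-1}\mathbf h_m\big)}{\sqrt{\det(I-B_m^*B_m)}}.
\end{equation*}
As $m\to\infty$, $B_m\to B$ in Hilbert-Schmidt norm. So $(I+K_m)^{-1}\to(I+K)^{-1}$ in operator norm and $B_m^*B_m\to B^*B$ in trace norm. The Fredholm determinant is continuous in the trace norm \cite[Ch.~3]{Si}, and $\det(I-B^*B)>0$ because $\|B\|<1$. Thus $I_m(F_u,F_v)$ converges to the right side of \eqref{gauss}.

For $v=u$ this shows, by \eqref{polar}, that the Taylor series of $F_u$ at the origin defines an element of $\F$. That element agrees with $F_u$ at $P_mw$ for all $m$, and hence at $w$, by the absolute convergence of the series and the continuity of $F_u$ on $\ell^2$. So $F_u\in\F$, and \eqref{gauss} follows from \eqref{limIm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
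Dilating the curve by $c>0$ multiplies $D_n$ by $c^{n^2}$, and adding a constant $a$ to $g$ multiplies it by $e^{na}$. We may therefore assume that $\capa(\gamma)=1$ and $a_0=0$. Define
\begin{equation*}
u_k=\tfrac12\sqrt k\,(a_k+\I b_k),\qquad \bar v_k=\tfrac12\sqrt k\,(a_k-\I b_k).
\end{equation*}
By \eqref{gcond} we have $u,v\in\ell^2$, and the vector $\mathbf h$ in \eqref{gauss} is $\mathbf g$. By the two lemmas, $R_nF_u$ and $R_nF_v$ belong to $H_n$. We will identify their inner product.

Let $0<r<1$, $x_\mu=re^{-\I\theta_\mu}$ and $z_\mu=1/x_\mu$. The expansion \eqref{Grunsky} says that
\begin{equation*}
-p(x)^tBp(x)=\sum_{\mu\neq\nu}\log\frac{\phi(z_\mu)-\phi(z_\nu)}{z_\mu-z_\nu}+\sum_\mu\log\phi'(z_\mu).
\end{equation*}
The linear terms combine into the Abel means of the series \eqref{Fourier},
\begin{equation*}
u^tp(x)+\overline{v^tp(x)}=\sum_\mu g_r(\theta_\mu),\qquad g_r(\theta)=\sum_{k\ge1}r^k(a_k\cos k\theta+b_k\sin k\theta).
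\end{equation*}
Since $|x_\mu-x_\nu|=r^2|z_\mu-z_\nu|$, we obtain from \eqref{Rn} and \eqref{Fu}
\begin{equation}\label{product}
R_nF_u(x)\,\overline{R_nF_v(x)}=r^{2n(n-1)}\prod_{\mu\neq\nu}|\phi(z_\mu)-\phi(z_\nu)|\prod_\mu|\phi'(z_\mu)|\,e^{g_r(\theta_\mu)}.
\end{equation}

We want to let $r\uparrow1$. The case $n=1$, $g=0$ of \eqref{product} reads $|\phi'(1/x)|=|R_1F_0(x)|^2$, so $\phi'(1/x)$ lies in the Hardy space $H^1(\D)$. We use the classical theorem \cite[Theorem 3.11]{Du} that a function $f$ with $f'\in H^1(\D)$ is absolutely continuous on $\T$, with $\frac d{d\theta}f(e^{\I\theta})=\I e^{\I\theta}\lim_{r\uparrow1}f'(re^{\I\theta})$ almost everywhere. Applied to $f(x)=\phi(1/x)-1/x$, it shows that $\gamma$ is rectifiable and that $|d\zeta|=|\phi'(e^{\I\theta})|\,d\theta$, where $\phi'(e^{\I\theta})$ is the radial limit. Also, $g_r(\theta)\to g(\phi(e^{\I\theta}))$ almost everywhere, by Fatou's theorem on Abel means. Hence the right side of \eqref{product} converges almost everywhere to
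\begin{equation}\label{boundary}
\prod_{\mu\neq\nu}|\phi(e^{\I\theta_\mu})-\phi(e^{\I\theta_\nu})|\prod_\mu|\phi'(e^{\I\theta_\mu})|\,e^{g(\phi(e^{\I\theta_\mu}))}.
\end{equation}
The left side of \eqref{product} is a product of two factors that converge in $L^2(d\theta)$, so it converges in $L^1(d\theta)$. The two limits must coincide. Thus \eqref{boundary} is integrable, with integral $(2\pi)^nn!\,\langle R_nF_u,R_nF_v\rangle_n$.

For $n=1$ this shows that $e^g$ is integrable on $\gamma$. For general $n$, \eqref{boundary} is the integrand of \eqref{Andreief} in the variables $\zeta_\mu=\phi(e^{\I\theta_\mu})$. Lemmas \ref{lem:proj} and \ref{lem:gauss} now give
\begin{equation*}
\frac{D_n[e^g]}{(2\pi)^n}=\langle R_nF_u,R_nF_v\rangle_n=\langle\Pi_nF_u,F_v\rangle\longrightarrow\langle F_u,F_v\rangle=\frac{\exp\big(\mathbf g^t(I+K)^{-1}\mathbf g\big)}{\sqrt{\det(I-B^*B)}}.
\end{equation*}
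The limit is non-zero, so this is \eqref{main}.
\end{proof}

\section{Proof of Lemma \ref{lem:proj}}\label{sec:proj}
For $y\in\D^n$ define $E_y\in\F$ and $C_y\in H_n$ by
\begin{equation*}
E_y=\overline{\Delta(y)}\,e_{p(y)},\qquad C_y(x)=\det\left(\frac1{1-x_\mu\bar y_\nu}\right)_{1\le\mu,\nu\le n}.
\end{equation*}
Summing the logarithmic series gives $e_{p(y)}(p(x))=\prod_{\mu,\nu}(1-x_\mu\bar y_\nu)^{-1}$. Hence, by Cauchy's determinant identity,
\begin{equation}\label{Cauchy}
R_nE_y(x)=\frac{\Delta(x)\overline{\Delta(y)}}{\prod_{\mu,\nu}(1-x_\mu\bar y_\nu)}=C_y(x).
\end{equation}
Both families have a reproducing property. By \eqref{repr},
\begin{equation}\label{reprE}
\langle F,E_x\rangle=R_nF(x),\qquad F\in\F,\ x\in\D^n.
\end{equation}
Expanding the determinant $C_x$, applying Cauchy's integral formula in each variable, and using the antisymmetry of $C_y$, we find
\begin{equation}\label{reprC}
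\langle C_y,C_x\rangle_n=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,C_y(x_{\sigma(1)},\dots,x_{\sigma(n)})=C_y(x).
\end{equation}
Together, \eqref{Cauchy}--\eqref{reprC} give
\begin{equation*}
\langle R_nE_y,R_nE_x\rangle_n=C_y(x)=R_nE_y(x)=\langle E_y,E_x\rangle.
\end{equation*}
So $R_n$ is an isometry from the linear span of the $E_y$ into $H_n$. Let $\F_n$ be the closure of this span and $\Pi_n$ the orthogonal projection onto $\F_n$. The isometry extends to $\F_n$, and the extension is still given by \eqref{Rn}, since norm convergence implies pointwise convergence in both spaces. By \eqref{reprE}, $\F_n^\perp$ is exactly the kernel of $R_n$. Therefore $R_nF=R_n\Pi_nF\in H_n$ for all $F\in\F$, and
\begin{equation*}
\langle R_nF,R_nG\rangle_n=\langle\Pi_nF,\Pi_nG\rangle=\langle\Pi_nF,G\rangle.
\end{equation*}

It remains to prove the strong convergence. Call $\sum_kkq_k$ the weight of the monomial $w^q$. Since the monomials span a dense subspace of $\F$ and $\|\Pi_n\|\le1$, it suffices to show that $\F_n$ contains every monomial of weight at most $n$.

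Let $F\in\F_n^\perp$, so that $R_nF=0$, and let $F^{(d)}$ be the sum of the terms of weight $d$ in $F$. This is a polynomial in $w_1,\dots,w_d$. For $x\in\D^n$ and $|\lambda|\le1$ we have $p_k(\lambda x)=\lambda^kp_k(x)$, and hence
\begin{equation*}
F(p(\lambda x))=\sum_{d\ge0}\lambda^dF^{(d)}(p(x)).
\end{equation*}
If $\Delta(x)\neq0$, the left side vanishes for $0<|\lambda|\le1$, and so $F^{(d)}(p(x))=0$ for every $d$. Being a polynomial in $x$, $F^{(d)}(p(x))$ then vanishes on all of $\C^n$. By Newton's identities and the fundamental theorem of algebra, the first $n$ power sums of $n$ complex numbers can be prescribed arbitrarily. Hence $F^{(d)}=0$ for $d\le n$. In other words, each monomial of weight at most $n$ is orthogonal to $\F_n^\perp$, and so belongs to $\F_n$. \qed

\section{Proof of Proposition \ref{prop:smooth}}\label{sec:smooth}
A regular $C^1$ Jordan curve has arcs comparable to chords, and is therefore a quasicircle. If $\gamma$ is of class $C^{5+\alpha}$, Kellogg's theorem \cite[Theorem II.4.3]{GM} shows that $\phi$ and its first five derivatives extend continuously to $|z|\ge1$, and that $\phi'\neq0$ there. Consider
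\begin{equation*}
Q_r(s,t)=\frac{\phi(re^{\I s})-\phi(re^{\I t})}{re^{\I s}-re^{\I t}},\qquad r\ge1.
\end{equation*}
Near the diagonal we have, with $\theta_\lambda=t+\lambda(s-t)$,
\begin{equation*}
Q_r(s,t)=\frac{s-t}{e^{\I s}-e^{\I t}}\int_0^1\I e^{\I\theta_\lambda}\phi'(re^{\I\theta_\lambda})\,d\lambda.
\end{equation*}
It follows that $Q_r(s,t)$ is continuous in $(r,s,t)$ and has no zeros, and that $Q_1$ is $C^4$ on the torus. Letting $r\downarrow1$ in \eqref{Grunsky}, we see that the numbers $-a_{k\ell}$ are Fourier coefficients of the $C^4$ function $\log Q_1$. By Parseval's formula, $\sum(k+\ell)^8|a_{k\ell}|^2<\infty$, and so
\begin{equation*}
\sum_{k,\ell\ge1}\sqrt{k\ell}\,|a_{k\ell}|\le\Big(\sum_{k,\ell\ge1}(k+\ell)^8|a_{k\ell}|^2\Big)^{1/2}\Big(\sum_{k,\ell\ge1}(k+\ell)^{-6}\Big)^{1/2}<\infty.
\end{equation*}
The trace norm of a matrix is at most the sum of the moduli of its entries. Hence $B$ and $K$ are trace class, and $B_m\to B$ and $K_m\to K$ in trace norm. In particular $B$ is Hilbert-Schmidt, and letting $m\to\infty$ in \eqref{detm} gives $\det(I+K)=\det(I-B^*B)$. \qed

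\begin{thebibliography}{99}

\bibitem{Ba} Bargmann, V., \emph{On a Hilbert space of analytic functions and an associated integral transform. Part I}, Comm. Pure Appl. Math. {\bf 14} (1961), 187--214

\bibitem{Be} Berezin, F. A., \emph{The method of second quantization}, Academic Press, New York, 1966

\bibitem{BD} Bump, D., Diaconis, P., \emph{Toeplitz minors}, J. Combin. Theory Ser. A {\bf 97} (2002), 252--271

\bibitem{CJ} Courteaut, K., Johansson, K., \emph{Partition function for the 2d Coulomb gas on a Jordan curve}, arXiv:2304.09726

\bibitem{DS} Diaconis, P., Shahshahani, M., \emph{On the eigenvalues of random matrices}, J. Appl. Probab. {\bf 31A} (1994), 49--62

\bibitem{Du} Duren, P. L., \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970

\bibitem{GM} Garnett, J. B., Marshall, D. E., \emph{Harmonic measure}, Cambridge University Press, Cambridge, 2005

\bibitem{Ge} Gessel, I. M., \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A {\bf 53} (1990), 257--285

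\bibitem{HH} Hirayama, M., Horikawa, Y., \emph{Fermionized bosons and Szeg\H{o}'s theorem}, Phys. Rev. D {\bf 42} (1990), 2736--2744

\bibitem{Jo1} Johansson, K., \emph{On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. (2) {\bf 112} (1988), 257--304

\bibitem{Jo2} Johansson, K., \emph{Strong Szeg\H{o} theorem on a Jordan curve}, in Toeplitz Operators and Random Matrices: In Memory of Harold Widom, Birkh\"auser, 2022; arXiv:2110.11032

\bibitem{JW} Johansson, K., Wolfs, T., \emph{Limit theorems for Coulomb gases on a Jordan curve in an external potential}, arXiv:2609.20675

\bibitem{Ma} Macdonald, I. G., \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, Oxford, 1995

\bibitem{MW} Martino, D., Wang, Y., \emph{Comparing the M\"obius and the Loewner energy of a Jordan curve}, arXiv:2611.41436

\bibitem{Po} Pommerenke, C., \emph{Univalent functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975

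\bibitem{Se} Segal, G., \emph{Unitary representations of some infinite dimensional groups}, Comm. Math. Phys. {\bf 80} (1981), 301--342

\bibitem{Si} Simon, B., \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, Providence, 2005

\bibitem{TT} Takhtajan, L. A., Teo, L.-P., \emph{Weil-Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. {\bf 183} (2006), no. 861

\bibitem{Wa} Wang, Y., \emph{Equivalent descriptions of the Loewner energy}, Invent. Math. {\bf 218} (2019), 573--621

\end{thebibliography}
\end{document}
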